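\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\alp}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\prt}{\partial}
\newcommand{\seq}{\subseteq}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{theoremA}{Theorem A}

\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Exact edge-isoperimetry in tori and grids]
      {Exact edge-isoperimetry \\ in large discrete tori and grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05C35; secondary: 05D05, 26A51, 39B62.}

\begin{document}
\baselineskip=16pt

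\begin{abstract}
We study the smallest edge boundary of an $N$-element subset of the torus
$C_m^n$ or, equivalently, of the grid $[m]^n$. For $m\ge6$ the optimal sets
are not nested, and the exact minimum has been known only in dimensions
$n\le2$. We show that if $m$ exceeds an absolute constant, then for every $n$
and every $N\le m^n/2$ the minimum is attained by a box
  $$ [t+1]^j\times[t]^i\times[m]^{n-i-j} $$
with a single incomplete layer attached.

Iterating this description gives an explicit recursion, which generalizes the
one for the Takagi function. We prove that for large $m$ the recursion gives
the exact minimum for all $N$ if $n\le5$, and that it fails for some $N$ in
each dimension $n\ge6$. We also deduce that Lev's estimate for abelian Cayley
graphs of exponent $m$, which is best possible for $m\le4$, is not best
possible for large $m$.
\end{abstract}

\maketitle

\section{Introduction: summary of results and background}

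For subsets $A$ and $S$ of a finite abelian group, let $\prt_S(A)$ count the
pairs $(a,s)\in A\times S$ with $a+s\notin A$. We denote by $f(m,n,N)$ the
minimum of $\prt_S(A)$ over the $N$-element sets $A\seq C_m^n$, where $S$ is
the standard basis. This is also the least number of edges leaving an
$N$-element set in the grid $[m]^n=\{1,\dots,m\}^n$; for $m\ge3$ it is half
the corresponding number for the undirected torus. Passing to the complement,
one may assume that $N\le m^n/2$. General references for problems of this
kind are \cite{Be,H}.

For $m\le4$, initial segments of the lexicographic order are optimal, by the
theorems of Harper \cite{H1} and Lindsey \cite{Li}, and Lev \cite{L1}
expressed their boundary through a generalized Takagi function $\omega_m$.
Carlson \cite{Ca} found an optimal order for $m=5$ and showed that none exists
for $m\ge6$ and $n\ge2$. This puts the problem out of reach of the usual
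compression and local-global arguments, such as those of \cite{BKL}.
Bollob\'as and Leader \cite{BL} proved in 1991 that
\begin{equation}\label{e:BL}
  f(m,n,N)\ge\min_{1\le s\le n}sN^{1-1/s}m^{n/s-1},\quad N\le m^n/2,
\end{equation}
with equality for suitable boxes $[t]^s\times[m]^{n-s}$. Lev \cite{L1,L2}
extended this bound to abelian Cayley graphs, and Diskin and Samotij \cite{DS}
gave a bound for arbitrary product graphs which is sharp for certain product
sets. In the continuous three-dimensional analogue the minimizers were
classified by Chambers and Mouill\'e \cite{CM}. The exact value of $f(m,n,N)$
was found by Ahlswede and Bezrukov \cite{AB} for $n=2$. To our knowledge, it
has not been determined for any pair $m\ge6$, $n\ge3$.

Our main result gives the shape of an optimal set in every dimension and for
every cardinality.

\begin{theorem}\label{t:main}
There is an absolute constant $m_0$ with the following property. For any
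$m\ge m_0$, $n\ge1$, and $1\le N\le m^n/2$, the minimum $f(m,n,N)$ is attained
by a set $A\seq[m]^n$ such that, for some integers $t,i\ge1$ and $j\ge0$,
  $$ [t+1]^j\times[t]^i\times[m]^{n-i-j}\seq A
          \subsetneq[t+1]^{j+1}\times[t]^{i-1}\times[m]^{n-i-j}. $$
\end{theorem}

Some lower bound on $m$ is necessary.

\begin{example}
The set $[2]\times([5]^2\setminus\{4,5\}^2)$ has $42$ points and boundary $29$
in $[5]^3$. Every $42$-element set of the shape described in
Theorem~\ref{t:main} has boundary at least $31$.
\end{example}

The incomplete layer solves a problem of the same kind, with different
boundary conditions. By a \emph{frame} we mean a box
  $$ Q=P\times Z,\quad P=[a_1]\times\dots\times[a_p],\quad Z=[m]^r,
                                         \quad m\ge a_1\ge\dots\ge a_p, $$
in which the directions of $P$ are called \emph{open} and those of $Z$
\emph{closed}. Its dimension is $n=p+r$. All lines in this paper are parallel
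to the axes. For $A\seq Q$, let $\prt_QA$ be the number of lines meeting $A$,
not counting the lines of closed directions contained in $A$. Let $f_Q(N)$ be
the minimum of $\prt_QA$ over the sets of size $N$. If $p=0$, then
$f_Q(N)=f(m,n,N)$.

The \emph{quasi-cubes} $R_0\subset R_1\subset\dots\subset P$ are defined as
follows. We start with $R_0=[1]^p$, and obtain $R_{k+1}$ from $R_k$ by
lengthening by one the shortest side which can still be lengthened (the first
one, in case of a tie). Let $L_k$ be the projection of $R_{k+1}$ along the
first direction, considered as a frame with all directions open. Up to a
permutation of the coordinates, the layer $R_{k+1}\setminus R_k$ is a copy of
$L_k$.

For $0\le s\le r$, let $Q_s=P_s\times Z_s$ be the frame obtained from $Q$ by
opening $s$ closed directions; thus $P_s=[m]^s\times P$ and $Z_s=[m]^{r-s}$.
If $p+s\ge1$ and $|Z_s|\le N\le|Q|$, we put
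\begin{equation}\label{e:fs}
  f_{Q,s}(N):=|Z_s|\,\prt_{P_s}R_k+f_{L_k\times Z_s}\big(N-|R_k||Z_s|\big),
\end{equation}
where $R_k$ is the quasi-cube of $P_s$ with
$|R_k|\le N/|Z_s|\le|R_{k+1}|$. This is the least boundary in $Q_s$ of a set
consisting of $R_k\times Z_s$ and a part of the next layer, so that
$f_Q\le f_{Q,s}$.

Given $0<\alp\le1/6$, we call $Q$ \emph{$\alp$-admissible} if $a_i\ge\alp m$
for all $i$ and, in the case where $p\ge1$ and $r\ge2$, also
$a_1\ge(1/4+\alp)m$. Theorem~\ref{t:main} is the case $p=0$ of the next
result.

\begin{theorem}\label{t:frames}
Let $m\ge m_0(\alp)$, and let $Q$ be an $\alp$-admissible frame of any
dimension. Suppose that $1\le N<|Q|$, and that $N\le|Q|/2$ if $p=0$. Then
  $$ f_Q(N)=\min_sf_{Q,s}(N), $$
the minimum extending over those $s$ for which $f_{Q,s}(N)$ is defined.
\end{theorem}

This suggests a recursion. Put $W_Q(0)=0$ and $W_Q(|Q|)=\prt_QQ$, and let
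$W_Q(N)=W_Q(|Q|-N)$ if $p=0$ and $N>|Q|/2$. In all other cases let
  $$ W_Q(N):=\min_s\Big\{|Z_s|\,\prt_{P_s}R_k
                   +W_{L_k\times Z_s}\big(N-|R_k||Z_s|\big)\Big\}, $$
with $s$ and $k$ as in \eqref{e:fs}. We write $W(m,n,N)$ for this number when
$Q=[m]^n$ has no open directions. Choosing $s=1$ at each step leads to the
lexicographic segments, and hence to the function $\omega_m$.

\begin{theorem}\label{t:exact}
For all sufficiently large $m$ the following holds. If $n\le5$, then
$f(m,n,N)=W(m,n,N)$ for all $N$. If $n\ge6$, then $f(m,n,N)<W(m,n,N)$ for some
$N$.
\end{theorem}

\begin{example}
For large $m$ and $m^2\le N\le m^3/2$, the number $f(m,3,N)$ is the least of
\begin{gather*}
  ab+bc+ca+\big\lceil2\sqrt{N-abc}\,\big\rceil,\qquad
  (d+d')m+f_{[d]\times[m]}(N-dd'm),\\
  m^2+f(m,2,N\bmod m^2).
\end{gather*}
Here $abc\le N$ and $dd'\le N/m$ are the largest products of this form whose
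factors differ by at most one, $d\ge d'$, and the frame $[d]\times[m]$ has one
open and one closed direction. The two-dimensional terms are given by
Lemma~\ref{l:plane}.
\end{example}

We return to general Cayley graphs. For $x\in[0,1]$ with a finite expansion in
base $m$, let $\Omega_m(x):=\inf_nm^{-n}f(m,n,xm^n)$; the sequence under the
infimum is non-increasing. A group $G$ of exponent dividing $m$, generated by
$S$, is a quotient of $C_m^{|S|}$. Hence $\Omega_m$ is the largest function
such that $\prt_S(A)\ge|G|\,\Omega_m(|A|/|G|)$ for all such $G$ and $S$ and all
$A\seq G$. Lev \cite{L1} introduced the largest function $F_m$ on $[0,1]$ with
$F_m(0)=F_m(1)=0$ and
\begin{equation}\label{e:Fm}
  F_m\Big(\frac{x_1+\dots+x_m}m\Big)
     \le\frac{F_m(x_1)+\dots+F_m(x_m)}m+\max_ix_i-\min_ix_i.
\end{equation}
He proved that $F_m/m\le\Omega_m\le\omega_m$, with equality throughout for
$m\le4$. For large $m$, the function $\Omega_m$ retains the functional
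equation of $\omega_m$ on a central interval, but it is no longer described by
approximate convexity.

\begin{corollary}\label{c:Fm}
If $m$ is sufficiently large, then
$\Omega_m(x)=\frac1m+\frac1m\,\Omega_m(\{mx\})$ for $0.26\le x\le0.74$, and
$F_m(x)<m\,\Omega_m(x)$ for some $x$.
\end{corollary}

Two things are left open. We do not compute $m_0$, and our argument says
nothing about $6\le m<m_0$. Also, for $n\ge6$ the recursion may reach a frame
which is not admissible, and we do not determine $f_Q$ for such frames.

Section~\ref{s:frames} collects some exact facts about frames, and
Section~\ref{s:approx} introduces two approximations to $f_Q$. In
Section~\ref{s:near} we show that, in each closed direction, a nearly optimal
set either is almost a cylinder or almost stops short of the end. Sets which
are almost cylinders in all closed directions are treated exactly in
Section~\ref{s:level}. In Section~\ref{s:proof} we cut off the tails in the
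remaining directions and prove Theorem~\ref{t:frames}. Theorem~\ref{t:exact}
and Corollary~\ref{c:Fm} are proved in Section~\ref{s:recursion}.

\section{Frames and quasi-cubes: small sets and the planar case}
\label{s:frames}

We drop the subscript of $\prt_Q$ when the frame is clear, and put
$\rho_Q:=\sum_{i\le p}1/a_i$. A line contributes to $\prt A$ a concave function
of the number of its points in $A$. Therefore $\prt$ is submodular, and it is
not affected by permuting the values of a coordinate. Replacing pairs of
parallel slices by their union and intersection, we see that the minimum of
$\prt$ is attained on a downset. On a downset of $[m]^n$, both the boundary in
the grid and the quantity $\prt_S$ are equal to $\prt$, and on other sets they
are not smaller. This justifies the identifications made in the Introduction.

If a downset $A$ has slices $A_1\supseteq A_2\supseteq\dotsb$ in some
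direction, then
\begin{equation}\label{e:slices}
  \prt A=\sum_l\prt A_l+|A_1|\qquad\text{or}\qquad
  \prt A=\sum_l\prt A_l+|A_1|-|A_m|,
\end{equation}
according as the direction is open or closed. For $u\colon Z\to\Z$ let
  $$ V(u):=\sum_{\ell}\Big(\max_\ell u-\min_\ell u\Big)
          =\sum_{i\in\Z}\prt_Z\{u>i\}, $$
where $\ell$ runs over the lines of $Z$. If $A\seq P\times Z$ has fibres
$A_z\seq P$ and $u(z)=|A_z|$, then
\begin{equation}\label{e:fibres}
  \prt_QA\ge\sum_z\prt_PA_z+V(u),
\end{equation}
with equality if the fibres form a chain.

\begin{lemma}\label{l:subadd}
Extend $f_Q$ to $\Z$ by $f_Q(y+|Q|)=f_Q(y)+\rho_Q|Q|$. Then $f_Q$ is
subadditive and $f_Q(y)\ge\rho_Qy$. If the longest side of $Q$ is $\ell\ge2$,
then the initial segments $I$ of a suitable lexicographic order satisfy
$\prt I\le\rho_Q|I|+2|Q|/\ell$.
\end{lemma}

\begin{proof}
Given $X\ne Q$ and $Y\ne\varnothing$, shift $Y$ cyclically so that
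$Y\not\seq X$, and replace $X,Y$ by $X\cup Y$, $X\cap Y$. This preserves
$|X|+|Y|$ and does not increase $\prt X+\prt Y$. Repeating, we arrive at $X=Q$
or $Y=\varnothing$, which gives subadditivity. The lower bound holds since an
open line has $a_i$ points. Finally, list the sides as
$\ell_1\ge\ell_2\ge\dotsb$, the first being the most significant. In direction
$i$, at most $|Q|/(\ell_1\dotsm\ell_i)$ lines meet both $I$ and its complement,
and none if $\ell_i=1$.
\end{proof}

A downset $A$ of an open frame $P$ spans exactly $p|A|-\prt A$ edges of the
grid. Thus the solution of the induced-edge problem for grids, due to
Bollob\'as and Leader \cite{BL} for equal sides and to Ahlswede and Bezrukov
\cite{AB} in general, can be stated as follows.

\begin{theoremA}
An open frame $P$ has an ordering whose initial segments all minimize
$\prt_P$, and
  $$ f_P(|R_k|+y)=\prt R_k+f_{L_k}(y),\quad 0\le y\le|L_k|. $$
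\end{theoremA}

We write $g:=f_P$ and $g^\flat:=f_{P^\flat}$, where $P^\flat$ is $P$ without
its first direction. By Theorem~A, $f_{R_k}$ is the restriction of $g$ to
$[0,|R_k|]$. Each $L_k$ is a quasi-cube of $P^\flat$, and $L_{k+1}$ is either
the same quasi-cube or the next one. In particular, $f_{L_k}=g^\flat$ on
$[0,|L_k|]$.

\begin{lemma}\label{l:incr}
\textup{(i)} If $x\ge|R_k||Z|$, $0\le y\le|L_k||Z|$, and $x+y\le|Q|$, then
  $$ f_{Q,0}(x+y)\le f_{Q,0}(x)+f_{L_k\times Z}(y). $$
\textup{(ii)} If $0\le y\le x$ and $x+y\le|P|$, then
$g(x+y)\le g(x)+g(y)-y/a_1$.
\end{lemma}

\begin{proof}
(i) Put $\phi_l:=f_{L_l\times Z}$, and write $x=|R_l||Z|+x'$ with $l\ge k$ and
$0\le x'\le|L_l||Z|$. Since $L_l\seq L_{l+1}$, we have $\phi_{l+1}\le\phi_l$ on
$[0,|L_l||Z|]$. Hence
  $$ f_{Q,0}(x+y)-f_{Q,0}(x)\le\phi_l(x'+y)-\phi_l(x')\le\phi_l(y)
                                                            \le\phi_k(y). $$
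(ii) Let $y\ge1$ and $|R_k|\le x<|R_{k+1}|$, and take an optimal downset
$Y\seq R_{k+1}$ of size $y$. Its slices $Y_l$ in the first direction lie in
$L_k$. Adding their sizes to $x$ one at a time and using (i) with $r=0$, we get
$g(x+y)\le g(x)+\sum_lg^\flat(|Y_l|)\le g(x)+g(y)-|Y_1|$.
\end{proof}

\begin{lemma}\label{l:small}
If $T\le m/6$ is a positive integer not exceeding any side of $Q$, and
$1\le N\le T^n$, then $f_Q(N)=f_{Q,r}(N)$.
\end{lemma}

\begin{proof}
Here $g$ and $g^\flat$ refer to the open frame $[T]^n$, so that
$f_{Q,r}(N)=g(N)$. Enlarging a frame cannot increase $f_Q(N)$, and we may
assume that all sides equal $m$. We use induction on $r$, the case $r=0$ being
Theorem~A. Slice an optimal downset $A$ in a closed direction. If
$A_m=\varnothing$, we open this direction and are done; so let
$A_m\ne\varnothing$, whence $n\ge2$.

Group the last $2T$ slices into $T$ pairs, and let $N'\ge N/2$ be the total
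size of the other slices. A pair has total size $y\le N/(2T)\le N'/T$. This is
at most the size of the layer of $[T]^n$ corresponding to $N'$. By the
induction hypothesis and Lemma~\ref{l:incr}(ii), the boundaries of the two
slices add up to at least $g^\flat(y)+|A_m|/T$. Hence, by \eqref{e:slices}, the
induction hypothesis, and Lemma~\ref{l:incr}(i),
$\prt A\ge g(N')+\sum_{\text{pairs}}g^\flat(y)\ge g(N)$.
\end{proof}

The next lemma is essentially the planar result of \cite{AB}.

\begin{lemma}\label{l:plane}
If $m\ge3$, then the conclusion of Theorem~\ref{t:frames} holds for all frames
of dimension at most $2$.
\end{lemma}

\begin{proof}
Let $n=2$ and $r\ge1$, the other cases being clear, and let $A$ be an optimal
downset. If $A$ contains no line of some closed direction, we open this
direction and use induction on $r$. Otherwise, if $p=1$, then $A$ meets all
$m$ open lines, and unless $m\mid N$ there is a closed line which contributes
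to $\prt A$; thus $\prt A\ge f_{Q,0}(N)$. If $p=0$, then the complement of $A$
contains no line, whence $\prt A\ge2\sqrt{m^2/2}\ge m+1\ge f_{Q,1}(N)$.
\end{proof}

\section{Two approximations to the minimum}\label{s:approx}

From now on $\alp$ is fixed, and ``admissible'' means $\alp$-admissible. The
letters $c$ and $C$ denote positive constants depending only on $\alp$, which
may change from line to line. The notation $o(1)$ refers to $m\to\infty$ and is
uniform in everything except $\alp$; in particular, it is uniform in the
dimension.

The first approximation is the entropy bound of Diskin and Samotij \cite{DS},
written in a dual form. For a direction $i$ of a frame $Q$, and an integer
$t\ge1$ not exceeding its length, let $\gamma_i(t):=1/t$, except that
$\gamma_i(m):=0$ if the direction is closed. Put
\begin{gather*}
  \Lam_i(\lam):=\min_t\big(\gamma_i(t)+\lam\ln t\big),\qquad
  \Lam_Q(\lam):=\sum_i\Lam_i(\lam),\\
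  \psi_Q(y):=\max_{1/m\le\lam\le1}\big(\Lam_Q(\lam)-\lam\ln y\big),\quad y>0.
\end{gather*}
The function $\psi_Q$ is convex in $\ln y$, and
\begin{equation}\label{e:psi}
  \frac1m\ln\frac yx\le\psi_Q(x)-\psi_Q(y)\le\ln\frac yx,\quad 0<x\le y.
\end{equation}

Split the directions into two groups, $Q=Q'\times Q''$, and let $(x,z)$ be a
uniformly random point of a non-empty set $A\seq Q$. Let $k_i$ be the number of
points of $A$ on the line of direction $i$ through this point. The entropy of
$z$ is at least $\sum_{i\in Q''}\E\ln k_i$, as conditioning reduces entropy,
and that of $x$ given $z$ is $\E\ln|A_z|$. Hence, for $\lam\ge0$,
\begin{equation}\label{e:han}
  \frac{\prt A}{|A|}+\lam\ln|A|\ge
   \E\Big(\frac{\prt A_z}{|A_z|}+\lam\ln|A_z|\Big)
   +\sum_{i\in Q''}\E\big(\gamma_i(k_i)+\lam\ln k_i\big).
\end{equation}
Taking $Q''=Q$ we get
\begin{equation}\label{e:lower}
  \frac{\prt A}{|A|}+\lam\ln|A|\ge\Lam_Q(\lam),\qquad
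  \prt A\ge|A|\,\psi_Q(|A|).
\end{equation}

\begin{lemma}\label{l:order}
Every frame $Q$ has an ordering with the following property. For each real
$y\in[1,|Q|]$ there are $\lam\in[1/m,1]$ with $\lam\le5y^{-1/n}$, and a box $B$
with $|B|\le y$, such that both $\prt B/|B|$ and, for integer $y$, the ratio
$\prt I/y$ for the initial segment $I$ of size $y$ are at most
  $$ \Lam_Q(\lam)-\lam\ln y+4\lam\le\psi_Q(y/55). $$
\end{lemma}

\begin{proof}
Call a box $\lam$-optimal if each of its sides attains the corresponding
minimum $\Lam_i(\lam)$. A point is $1$-optimal, $Q$ is $(1/m)$-optimal, and the
optimal sides grow as $\lam$ decreases. Thus there is a chain of boxes from a
point to $Q$ in which any two consecutive boxes $B\subset B'$ are
$\lam$-optimal for a common $\lam$ and differ in just one side, say $t<t'$.

Comparing $t$ with $t+1$ gives $1/t\le2\lam$. By the strict convexity of $1/t$
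in $\ln t$, either $t'=t+1$, or the direction is closed and $t'=m$. In the
latter case $\lam\ln(m/t)=1/t$. In both cases $|B'|\le e^2|B|$. Comparing a
side $b\ge2$ of $B'$ with $\lfloor b/2\rfloor$ gives $\lam\le5/b$, so that
$\lam\le5|B'|^{-1/n}$.

We order $B'\setminus B$ layer by layer, and each layer as in
Lemma~\ref{l:subadd}. A layer has $|B|/t\le2\lam|B|$ points, and an initial
segment $I$ between $B$ and $B'$ has at most one incomplete layer. Therefore
$\prt I/|I|\le\prt B/|B|+2\lam$. It remains to note that for
$|B|\le y\le|B'|$ we have
$\prt B/|B|=\Lam_Q(\lam)-\lam\ln|B|\le\Lam_Q(\lam)-\lam\ln y+2\lam$.
\end{proof}

The second approximation is finer. For an open frame $P$ and $0<u\le|P|$ put
  $$ \hat g(u):=\min_k\big(|L_k|+\rho_{L_k}u\big),\qquad\hat g(0):=0. $$
This is a concave function. On $[1,|P|]$ it is the polygon through the points
$(|R_k|,\prt R_k)$, and $\hat g\le g$. If $|R_k|\le u<|R_{k+1}|$, we call
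$\tau(u):=u/|L_k|$ the \emph{free side}; for $u<1$ we use the first layer, and
for $u=|P|$ the last one. Then $\hat g(u)/u$ is the sum of the reciprocals of
the sides of the real box $[0,\tau(u)]\times L_k$, which has volume $u$. Also,
\begin{equation}\label{e:tau}
  \frac{d\,(\hat g(u)/u)}{d\ln u}=-\frac1{\tau(u)}\le-\frac1m,\qquad
  \tau(u)-1\le\tau(\beta u)\le\beta\tau(u)\quad(\beta\ge1).
\end{equation}

Suppose that all sides of $P$ are at least $\alp m$, and $\lam\le C/m$. Then
\begin{equation}\label{e:large}
  \hat g(u)/u+\lam\ln u\le\Lam_P(\lam)+C/m
  \quad\Longrightarrow\quad\tau(u)\ge cm.
\end{equation}
Indeed, each side of $L_k$ contributes at least its $\Lam_i(\lam)$ to the
left-hand side. So $1/\tau+\lam\ln\tau\le\Lam_1(\lam)+C/m\le\lam\ln m+C/m$, and
$m/\tau\le C+C\ln(m/\tau)$. If $\tau(u)\ge cm$, then all sides of $L_k$ are at
least $cm$ as well.

For a frame $Q$, let $\Phi_{Q,s}(y):=|Z_s|\,\hat g(y/|Z_s|)$, where $\hat g$
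refers to $P_s$, and let $\Phi_Q:=\min_s\Phi_{Q,s}$. If $p=0$, we use this
definition only for $y\le|Q|/2$, and extend it by $\Phi_Q(y)=\Phi_Q(|Q|-y)$.
The function $\Phi_Q$ is concave. Since $\Phi_{Q,s}\le f_{Q,s}$, the conclusion
of Theorem~\ref{t:frames} for $Q$ implies that $f_Q\ge\Phi_Q$.

\begin{lemma}\label{l:Phi}
Let $Q$ be admissible, and $(\alp^2m/8)^n\le y\le|Q|$.

\textup{(i)} Suppose that $p\ge1$ or $y\le|Q|/2$. If
$\Phi_{Q,s}(y)\le\Phi_Q(y)+y/m$, then the free side of $P_s$ at $y/|Z_s|$ is at
least $cm$.

\textup{(ii)} If $y$ is an integer, then $f_Q(y)\le\Phi_Q(y)+Cy/m^2$.
\end{lemma}

\begin{proof}
Take $\lam\le C/m$ and $B$ from Lemma~\ref{l:order}. Opening the closed
directions in which $B$ is not full, we see that $\Phi_Q(|B|)\le\prt B$. By
concavity, $\Phi_Q(y)/y\le\prt B/|B|$. Since
$\Lam_Q(\lam)\le\Lam_{P_s}(\lam)+\lam\ln|Z_s|$, assertion (i) follows from
\eqref{e:large}.

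Under the assumption of (i), choose $s$ with $\Phi_{Q,s}(y)=\Phi_Q(y)$. The
layer $L_k\times Z_s$ has at most $Cy/m$ points, and its sides are at least
$cm$, so (ii) follows from Lemma~\ref{l:subadd}. Now let $p=0$ and
$1\le y'=|Q|-y<|Q|/2$, and choose $s$ with $\Phi_{Q,s}(y')=\Phi_Q(y')$. If we
had $y'<|Z_s|$, the layer $[2]\times[1]^{s-1}$ of $P_{s+1}$ would give
  $$ \Phi_{Q,s+1}(y')\le2|Z_s|/m+(s-1/2)y'<|Z_s|+(s-1)y'=\Phi_{Q,s}(y'). $$
Thus $f_{Q,s}(y')$ is defined, and by Lemma~\ref{l:subadd} it exceeds
$\Phi_Q(y')$ by at most $2m^{n-2}\le4y/m^2$.
\end{proof}

\section{Nearly optimal sets: long and short directions}\label{s:near}

In this section $Q$ is admissible, $n\ge3$, $r\ge1$, and
$\frac12(\alp m/2)^n\le N\le|Q|$, with $N\le|Q|/2$ if $p=0$. We denote by
$Q^\circ$ the frame obtained by deleting a closed direction of $Q$, and we
assume that $f_{Q^\circ}\ge\Phi_{Q^\circ}$. Lemma~\ref{l:Phi} applies to $Q$ at
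$N$, and to $Q^\circ$ at all sizes $y\ge N/m$. A downset $A$ of size $N$ is
called \emph{nearly optimal} if $\prt A\le f_Q(N)+o(N/m)$.

Let $X:=|Q|/N$. For $0<x\le X$ put
  $$ \varphi(x):=m\Big(\frac{\Phi_{Q^\circ}(xN/m)}{xN/m}-\frac{f_Q(N)}N\Big),
     \qquad h(x):=x\varphi(x),\qquad h(0):=0. $$
Then $h$ is concave and $\varphi$ is non-increasing. We can also write
$h(x)=XE(x/X)-xXE_0$, where
  $$ E(y):=m\Big(\frac{\Phi_{Q^\circ}(y|Q^\circ|)}{|Q^\circ|}-\rho_Qy\Big),
     \qquad E_0:=\frac{m\,(f_Q(N)-\rho_QN)}{|Q|}. $$
Note that $E(1)=0$. Using Lemma~\ref{l:Phi}(ii) and the last layers of $P_1$
and of $P$, we get
\begin{equation}\label{e:E0}
  E_0\le\min\{1,\,\mu(1-1/X)\}+o(1),\qquad\mu:=m/a_1,
\end{equation}
where the second term of the minimum is omitted if $p=0$.

\begin{lemma}\label{l:phi}
We have $\varphi(1)\ge-o(1)$, and
\begin{align}
  \varphi(x)&\ge\varphi(1)+\ln(1/x), &&0<x\le1,\label{e:below}\\
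  \varphi(x)&\ge-\min\{C\ln x,\,x\}-o(1), &&1\le x\le X.\label{e:above}
\end{align}
\end{lemma}

\begin{proof}
Let $t\in[m/X,m]$ be an integer. Stack $t$ copies of an optimal subset of
$Q^\circ$ of size $\lceil N/t\rceil$, and delete the excess points. There are
at most $m$ of them, and $nm=o(N/m)$ since $n\ge3$. By \eqref{e:slices} and
Lemma~\ref{l:Phi}(ii), this construction gives $\varphi(m/t)\ge-m/t-o(1)$, and
$\varphi(1)\ge-o(1)$ for $t=m$.

Estimate \eqref{e:below} follows from \eqref{e:tau}. The estimate
$\varphi(x)\ge\varphi(1)-C\ln x$ follows from \eqref{e:tau} and
Lemma~\ref{l:Phi}(i), unless $p=0$ and $y:=x/X>1/2$. In that range it suffices
to add that $E(1/2)\le1$ and $E(y)\ge2(1-y)E(1/2)$, whence
$E(y)/y\ge2E(1/2)-4\ln(2y)$.

It is left to show that $\varphi(x)\ge-x-o(1)$, and we may now assume that
$x\le C$. Let $t=\lfloor m/x\rfloor$, so that $x\le m/t=x+o(1)$. If $m/t\le X$,
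we use $\varphi(x)\ge\varphi(m/t)$. Otherwise $X=x+o(1)$, and
$\varphi(x)\ge\varphi(X)=-XE_0\ge-x-o(1)$.
\end{proof}

The next lemma is a strict form of the approximate convexity behind
\eqref{e:BL}. The idea of using concavity to move one of the two points to the
end of its range, and the comparison with $4y(1-y)$, are both present in
\cite{L2}. This is the only place where the constant $1/4$ in the definition of
admissibility is used.

\begin{lemma}\label{l:two}
Suppose that $0\le a\le1\le b\le X$ and $\vartheta b+(1-\vartheta)a=1$, where
$0<\vartheta<1$. Put $d:=b-a$. Then
  $$ \Delta:=\vartheta h(b)+(1-\vartheta)h(a)+d\ge cad-o(1). $$
\end{lemma}

\begin{proof}
We have $b\le1/\vartheta$ and $b\ln b\le(b-1)(1+\ln b)$, where
$b-1=(1-\vartheta)d$. So Lemma~\ref{l:phi} gives
  $$ \Delta\ge d-C\vartheta(1-\vartheta)\big(1+\ln(1/\vartheta)\big)d-o(1). $$
This suffices unless $c_1\le\vartheta\le1-c_1$ for a certain constant $c_1>0$,
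which we now assume. Then $d\le b\le1/c_1$. By monotonicity and
\eqref{e:above}, $\varphi(b)\ge\varphi(\min\{X,1/\vartheta\})\ge-1/\vartheta-o(1)$.
Hence
  $$ \Delta\ge-b+c_1a\ln(1/a)+d-o(1)\ge a-o(1)
                            \quad\text{if}\quad a\le a_0:=e^{-2/c_1}. $$
For $a>a_0$, we keep $\vartheta$ fixed and increase $d$ until $a=a_0$ or $b=X$.
As $\Delta$ is concave in $d$, and is at least $-o(1)$ for $d=0$, it suffices
to prove that $\Delta\ge cd-o(1)$ at this endpoint. For $a=a_0$ this has just
been done.

So let $b=X$ and $a\ge a_0$. Put $y:=a/X\ge c$, $w:=1-y=d/X$, and
$\theta:=1-\vartheta$. Then $\theta w=1-1/X$ and
  $$ \Delta/X=\theta E(y)+w-E_0. $$
If $p=0$, then $\theta w\ge1/2$, so that $y\le1/2$. Thus, in all cases, $E(y)$
is realized by a real box. Let $y_i\le1$ be the ratios of its sides to those of
$Q^\circ$. Then $E(y)/y$ is the sum of the terms $1/y_i\ge4(1-y_i)$ for the
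newly opened directions, and of the terms
$(m/a_i)(1/y_i-1)\ge\mu\ln(1/y_i)$ for the directions of $P$. If $y'$ and $y''$
are the products of the $y_i$ over these two groups, then $y=y'y''$ and
  $$ E(y)/y\ge4(1-y')+\mu\ln(1/y''). $$
For $p=0$ there is no second term, and \eqref{e:E0} gives
$\Delta/X\ge2y+w-1-o(1)=y-o(1)$, as required.

Let $p\ge1$. Either $r=1$ and $y'=1$, or $\mu\le4-c$. As
$w\le(1-y')+(1-y'')$, in both cases we have $E(y)\ge y(\mu w+cw^2)$. With
$\beta:=\min\{1,\mu\theta w\}$, it follows that
  $$ \Delta/X\ge\beta y+cw^2+w-\beta-o(1)=w(1-\beta)+cw^2-o(1). $$
Since $\beta\le w/\alp$, this is at least $cw-o(1)$.
\end{proof}

\begin{lemma}\label{l:dich}
There is a constant $\kappa>0$ such that the slices of a nearly optimal downset
$A$ in any closed direction satisfy one of the following conditions:
\begin{itemize}
\item $|A_1|-|A_m|=o(N/m)$ \textup{(}the direction is \emph{long}\textup{)};
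\item $|A_l|=o(N/m)$ for all $l\ge(1-\kappa)m$ \textup{(}the direction is
  \emph{short}\textup{)}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v(l):=m|A_l|/N$, $b:=v(1)$, $a:=v(m)$, and $d:=b-a$. Averaging over
$l\in[m]$, we have $\E v=1$, and \eqref{e:slices} gives
\begin{equation}\label{e:def}
  \E h(v)+d\le o(1).
\end{equation}
By concavity and Lemma~\ref{l:two}, $ad=o(1)$. If the direction is not long,
then $a=o(1)$.

By Lemma~\ref{l:phi},
$\varphi(v)\ge\varphi(b)+\ln_+(1/v)\ge-b+\ln_+(1/v)-o(1)$. Therefore
\eqref{e:def} yields $\E v\ln_+(1/v)=o(1)$. Using the other bound in
\eqref{e:above}, we get
  $$ d\le C(1+\ln b)\,\E(v-1)_++o(1). $$
Since $d\ge(1+\ln b)/2$, it follows that $\E(1-v)_+=\E(v-1)_+\ge3\kappa$ for
some constant $\kappa>0$. Let $v_0$ be the value of $v$ at
$\lceil(1-\kappa)m\rceil$. If $v_0>0$, then
$3\kappa\le\E(1-v)_+\le2\kappa+v_0^{-1}\E v\ln_+(1/v)$, whence $v_0=o(1)$.
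\end{proof}

In high dimension a set may be almost a cylinder in each single direction, and
yet be far from a cylinder. The next lemma shows that this does not happen to
nearly optimal sets.

\begin{lemma}\label{l:const}
Suppose that $A$ is a nearly optimal downset for which all closed directions
are long. Let $u(z):=|A_z|$ and $\bar u:=N/|Z|$. Then
$\sum_z|u(z)-\bar u|=o(N)$.
\end{lemma}

\begin{proof}
Let $z$ be uniform in $Z$. We show that $\E|u/\bar u-1|\le2\eps$ for any fixed
$\eps\in(0,1/2)$ and large $m$. As $u\le X\bar u$, we may assume that
$X\ge1+\eps$.

Lemma~\ref{l:two} with $\vartheta=1/2$ gives
$h(1+\eps)+h(1-\eps)\ge-2\nu\eps-o(1)$, where $\nu<2$ is a positive constant.
Put $\xi:=\min\{0,\,\nu+h(1+\eps)/\eps\}$, so that $|\xi|\le C$. The inequality
$h(x)\ge\xi(x-1)-\nu|x-1|-o(1)$ holds at $x=1$ and at $x=1\pm\eps$, and hence
between these points. Together with Lemma~\ref{l:phi} this gives, for all
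$x\in[0,X]$,
\begin{equation}\label{e:minor}
  h(x)\ge\xi(x-1)-\nu|x-1|-C\chi(x)-(1+x)\,o(1).
\end{equation}
Here $\chi(x):=|x-1|(1+\ln_+x)$ if $|x-1|>\eps$, and $\chi(x):=0$ otherwise.

Consider the martingale $M_j:=\E(u/\bar u\mid z_1,\dots,z_j)$. Let $D_j$ be the
difference between the values of $M_j$ at $z_j=1$ and at $z_j=m$; it depends
only on $z_1,\dots,z_{j-1}$. We have $|M_j-M_{j-1}|\le D_j$, and the
conditional mean of $|M_j-M_{j-1}|$ is at most $D_j/2$. Let $\eta\le\eps/2$ be
a small constant multiple of $\eps$. Let $J$ be the first $j$ with
$D_1+\dots+D_j>\eta$, or $J:=r$ if there is no such $j$. Apply
\eqref{e:slices} repeatedly until time $J$. A section obtained at that time,
multiplied by $[m]^{J-1}$, is a subset of $Q^\circ$ of size $M_JN/m$. Hence
\begin{equation}\label{e:stop}
  \E\sum_{j\le J}D_j+\E h(M_J)\le\frac mN\big(\prt A-f_Q(N)\big)=o(1).
\end{equation}

For $i<j$ consider $\E(u/\bar u\mid z_1,\dots,z_i,z_j)$ as a function of $z_j$.
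This function, as well as the one obtained for $i-1$, lies between its versions
with $z_i=m$ and with $z_i=1$, because $A$ is a downset. So the two functions
differ by at most $D_i$ in mean. For $i=0$ the function is $1+o(1)$, since
direction $j$ is long.

The event $J=j$ is determined by $z_1,\dots,z_{j-1}$. Given such a past, it
follows that the mean of $|M_j-1|$ is at most $\eta+o(1)\le2\eta$. Moreover,
$M_j\le2+D_j$, and $\chi(M_j)=0$ unless $D_j\ge\eps/2$. Consequently,
$\E\chi(M_J)\le C(\eta/\eps)\,\E D_J$. Since
$\E|M_J-1|\le\frac12\E\sum_{j\le J}D_j$, from \eqref{e:minor} and
\eqref{e:stop} we get
  $$ (1-\nu/2-C\eta/\eps)\,\E\sum_{j\le J}D_j\le o(1). $$
Thus, with probability $1-o(1)$ we have $D_1+\dots+D_r\le\eta$, and then
$|u/\bar u-1|\le\eta$. Finally,
$\E|u/\bar u-1|=2\,\E(1-u/\bar u)_+\le2\eta+o(1)$.
\end{proof}

\section{Levelling the fibres}\label{s:level}

In this section $Q=P\times Z$, where $p\ge1$ and all sides of $P$ are at least
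$\alp m$. We fix $N<|Q|$, put $\bar u:=N/|Z|$, and assume that
$\tau(\bar u)\ge cm$. Let $|R_k|\le\bar u<|R_{k+1}|$, and write
  $$ \Theta:=[|R_k|,|R_{k+1}|],\qquad\sigma:=|L_k|,\qquad\rho:=\rho_{L_k}. $$
Thus $\bar u/m\le\sigma\le C\bar u/m$.

Let $\eps>0$ be a sufficiently small constant; in this section $c$ and $C$ do
not depend on it. Let $\theta^-$ be the largest size of a quasi-cube not
exceeding $(1-\eps)\bar u$. Let $\theta^+$ be the smallest such size not below
$(1+\eps)\bar u$, or $|P|$ if there is none. By \eqref{e:tau}, there are at
most $C\eps m$ layers between $\theta^-$ and $\theta^+$, and all their sides
are at least $cm$. Consecutive layers differ by at most one in a single side.
Hence these layers have sizes in $[\sigma/2,2\sigma]$, and their numbers
$\rho_L$ are within $C\eps/m$ of $\rho$.

We extend this list of layers to a two-sided infinite sequence $(L^*_q)$ by
repeating the first layer and the last one. Define $g^*\colon\Z\to\Z$ so that
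$g^*=g$ on $[\theta^-,\theta^+]$ and
  $$ g^*(\theta_q+y)=g^*(\theta_q)+g^\flat(y),\quad
                          0\le y\le|L^*_q|=\theta_{q+1}-\theta_q, $$
where the break points $\theta_q$ include the sizes of the quasi-cubes in
$[\theta^-,\theta^+]$. Let $\hat g^*$ be the polygon which agrees with $g^*$ at
the break points. Then
\begin{equation}\label{e:star}
  0\le g^*-\hat g^*\le C\sigma/m,\qquad|(\hat g^*)'-\rho|\le C\eps/m.
\end{equation}

\begin{lemma}\label{l:repack}
Let $L=[a]\times K$ and $L'=[a+1]\times K$ be open frames with $a\ge cm$. If
$0\le d_1,\dots,d_m\le d\le|L|$, then
$f_{L'}(-\sum_id_i)\le\sum_if_L(-d_i)+Cd/m$.
\end{lemma}

\begin{proof}
The number $-f_L(-y)$ is the largest number of lines contained in a $y$-element
subset of $L$. By Theorem~A we can choose nested extremal sets $H_i$ of sizes
$d_i$. For $x\in K$, let $t(x)$ be the total number of points of the sets $H_i$
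over $x$, and let $w(x)$ be the number of these sets containing
$[a]\times\{x\}$. Repack the $t(x)$ points into a sequence of copies of $L'$,
filling the segment $[a+1]\times\{x\}$ from the left in the first copy, then in
the second one, and so on.

Over a line $\ell$ of $K$, the new sets contain $\min_\ell t$ lines parallel to
$\ell$, and the old sets contain at most as many. Over a point $x$, the new
sets contain $\lfloor t(x)/(a+1)\rfloor\ge w(x)-C$ lines. By nestedness,
$w(x)>0$ for at most $d/a$ points $x$. So at most $Cd/m$ lines are lost, and
the subadditivity of $f_{L'}$ completes the proof.
\end{proof}

\begin{lemma}\label{l:level}
Every function $u\colon Z\to\Z$ with mean $\bar u$ satisfies
  $$ \sum_zg^*(u(z))+V(u)\ge f_{Q,0}(N)+\frac1{4m}\sum_z\dist(u(z),\Theta). $$
\end{lemma}

\begin{proof}
Call the left-hand side the \emph{cost} of $u$. If all values of $u$ lie in
$\Theta$, the assertion follows from Theorem~A and the equality case of
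\eqref{e:fibres}. In general we move units from some values of $u$ to others
until this situation is reached. Moving $\omega$ units decreases the sum of the
distances by at most $2\omega$, and we show that the cost decreases by at least
$\omega/(2m)$.

Suppose that $u\le\theta_{q+1}$ everywhere, and that $x:=u-\theta_q$ takes both
signs. Fix a direction, and perform the following operation on each of its
lines. Go through the pairs $(i,j)\in[m]^2$ in lexicographic order and,
whenever $x_i>0>x_j$, move $\min\{x_i,-x_j\}$ units from $x_i$ to $x_j$. Such a
step replaces $x_i$ and $x_j$ by
  $$ \min\{x_i,\max\{0,x_i+x_j\}\}\quad\text{and}\quad
     \max\{x_j,\min\{0,x_i+x_j\}\}. $$
So the operation is a monotone, sum-preserving map of $\Z^m$. As in \cite{CT},
this makes it a contraction: applied to a family of vectors, it cannot increase
the sum of their coordinatewise maximum, or decrease that of their minimum.
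Therefore the part of $V$ coming from the other directions does not increase.

Consider a line on which $\omega>0$ units are moved. All entries of one of the
signs vanish; let $d$ be the largest of their absolute values, so that
$\omega\le md$. Each entry of the other sign, with at most one exception,
either vanishes or is unchanged. The oscillation of $u$ on the line decreases
by at least $d$. We claim that the sum of $g^*(u)$ over the line increases by
at most $d/2$.

If $d\ge\sigma/4$, then by \eqref{e:star} the increase is at most
$C\eps\omega/m+C\sigma/m\le d/2$, since all changed values but one become break
points.

If $d<\sigma/4$ and the positive entries vanish, there is no increase at all.
Indeed, each step replaces the pair $\{x_i,x_j\}$ by $\{0,x_i+x_j\}$, and the
proof of Lemma~\ref{l:incr}(i) gives
$g^*(\theta_q+x_j+x_i)\le g^*(\theta_q+x_j)+g^\flat(x_i)$.

Finally, let $d<\sigma/4$, and suppose that the negative entries $-d_j$ vanish.
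Write $L=L^*_{q-1}$ and $L'=L^*_q$. These entries raise the sum by
$-\sum_jf_L(-d_j)$. By the subadditivity of $f_{L'}$, the positive entries
raise it by at most $f_{L'}(-\omega)$. The total is at most $Cd/m$, by
Lemma~\ref{l:repack} or, if $L=L'$, by subadditivity. This proves the claim,
and so the cost decreases by at least $d/2\ge\omega/(2m)$ for this line.

It may happen that no line carries both signs. In this case a cyclic shift of
$x_+$ along any direction keeps its support disjoint from that of $x_-$. It
does not change the cost, since $V(x)=V(x_+)+V(x_-)$. A suitable sequence of
shifts would make the two supports meet, so after finitely many shifts some
line carries both signs. We can therefore continue until $x$ has only one sign.
This sign is that of $\bar u-\theta_q$. Letting $\theta_q$ descend from the top
to $|R_k|$, we end up with all values in $\Theta$.
\end{proof}

We now pass from $g^*$ back to $g$.

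\begin{proposition}\label{p:level}
Suppose that for some $\lam\in[1/m,C/m]$ we have
\begin{equation}\label{e:good}
  \hat g(\bar u)/\bar u+\lam\ln\bar u\le\Lam_P(\lam)+C/m,\qquad
  \lam\ln|Z|\le\Lam_Z(\lam)+C/m.
\end{equation}
Let $u\colon Z\to\{0,\dots,|P|\}$ have mean $\bar u$ and satisfy
$\sum_z|u(z)-\bar u|=o(N)$. Put
$\cB:=\{z\colon u(z)\notin[\theta^-,\theta^+]\}$. Then
  $$ \sum_zg(u(z))+V(u)\ge f_{Q,0}(N)+\frac1{16m}\sum_{z\in\cB}|u(z)-\bar u|. $$
\end{proposition}

\begin{proof}
We assume that $r\ge1$, as otherwise there is nothing to prove. Rounding the
free side up shows that $\hat g(i)/i+\lam\ln i\ge\Lam_P(\lam)-\lam$ for
$i\ge1$. Hence, by \eqref{e:good} and \eqref{e:tau}, and by concavity,
\begin{align}
  \hat g(i+1)-\hat g(i)&\ge\rho-\lam\ln(i/\bar u)-C/m, &&\bar u\le i<|P|,
                                                               \label{e:up}\\
  \hat g(\theta^-)-\hat g(i)&\le(\theta^--i)(\rho+C/m), &&0\le i\le\theta^-.
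                                                               \label{e:down}
\end{align}
Since $\psi_Z$ is convex in $\ln y$ and $\psi_Z(|Z|)=0$, the second condition
in \eqref{e:good} gives
\begin{equation}\label{e:shift}
  \psi_Z(y)-\psi_Z(\beta y)\ge\psi_Z(|Z|/\beta)\ge\lam\ln\beta-C/m,
                                          \quad\beta\ge1,\ \beta y\le|Z|.
\end{equation}

Let $\delta$ be a constant much smaller than $\eps$. Put $U_i:=\{u>i\}$ and
$M_i:=\sum_{j\ge i}|U_j|$, and let $i^+$ be the least integer $i\ge\theta^+$
with $M_i\ge\delta i|U_i|$. Let $i^-:=\theta^-$ if
$\sum_z(\theta^--u)_+\ge\delta\bar u\,|\{u<\theta^-\}|$, and $i^-:=0$
otherwise. Let $u^\circ$ be the truncation of $u$ to $[i^-,i^+]$, and put
$T^+:=\sum_z(u-i^+)_+$ and $T^-:=\sum_z(i^--u)_+$.

We first bound the error caused by replacing $g$ with $g^*$ in what remains.
Partial summation gives
  $$ \sum_{\theta^+\le i<i^+}i|U_i|
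      \le\theta^+M_{\theta^+}+\sum_{\theta^+\le i<i^+}M_i. $$
As $M_i<\delta i|U_i|$ in this range, the left-hand side is at most
$C\delta\bar u^2|\cB|$. By \eqref{e:up}, the slopes of $\hat g^*$ and $\hat g$
on $[i,i+1]$ differ by at most $Ci/(m\bar u)$. Using \eqref{e:down} for the
values below $\theta^-$, and then \eqref{e:star}, we obtain
\begin{equation}\label{e:err}
  \sum_{z\in\cB}\big(g^*(u^\circ)-\hat g(u^\circ)\big)
                                             \le C\delta\bar u|\cB|/m.
\end{equation}

Next, we consider the levels which were cut off. For $i\ge i^+$ we have
$i|U_i|\le i^+|U_{i^+}|+T^+\le2T^+/\delta$, and also $i|U_i|\le N$. By
\eqref{e:up}, \eqref{e:lower}, and \eqref{e:shift} with $\beta=i/\bar u$,
  $$ |U_i|\big(\hat g(i+1)-\hat g(i)\big)+\prt_ZU_i
       \ge|U_i|\Big(\rho+\psi_Z\Big(\frac{2T^+}{\delta\bar u}\Big)
                                                        -\frac Cm\Big). $$
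For $i<i^-$, the complement of $U_i$ has at most $T^-/(\delta\bar u)$ points,
and we use \eqref{e:down} and \eqref{e:lower} in the same way. Altogether,
\begin{multline}\label{e:cut}
  \sum_zg(u)+V(u)\ge\sum_zg^*(u^\circ)+V(u^\circ)-C\delta\bar u|\cB|/m\\
    +\sum_\pm T^\pm\Big(\pm\rho+\psi_Z\Big(\frac{2T^\pm}{\delta\bar u}\Big)
                                                          -\frac Cm\Big),
\end{multline}
where terms with $T^\pm=0$ are omitted.

We now put the missing mass back, spread more thinly. Choose $\eta=o(1)$ with
$\eta\ge m^{-1/2}$ and $\sum_z|u-\bar u|\le\eta N$, and let
$q:=\lceil\eta\bar u\rceil\ge\sigma$. If $T=T^\pm$ is non-zero, then
$\delta\bar u\le T\le\eta N$, so that $1\le T/q\le|Z|$. Let $w^\pm$ be the sum
of the indicators of $q$ initial segments of $Z$, in the order of
Lemma~\ref{l:order}, with sizes $\lfloor T/q\rfloor$ or $\lceil T/q\rceil$
adding up to $T$. The support of $w^\pm$ has at most $2T/\sigma$ points. By
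\eqref{e:psi},
  $$ V(w^\pm)\le T\psi_Z\Big(\frac T{110q}\Big)
      \le T\Big(\psi_Z\Big(\frac{2T}{\delta\bar u}\Big)-\frac Km\Big),
      \qquad K:=\ln\frac{\delta\bar u}{220q}\to\infty. $$
If $T^\pm=0$, let $w^\pm:=0$. The function $u':=u^\circ+w^+-w^-$ has mean
$\bar u$. By \eqref{e:star} and the subadditivity of $V$, the right-hand side
of \eqref{e:cut} is at least
  $$ \sum_zg^*(u')+V(u')+(K-C)(T^++T^-)/m-C\delta\bar u|\cB|/m. $$
To finish, apply Lemma~\ref{l:level} to $u'$. We have
$\sum_z|u-u'|\le2(T^++T^-)$, while for $z\in\cB$ we have
$\dist(u,\Theta)\ge|u-\bar u|/2\ge\eps\bar u/2$.
\end{proof}

\section{Cutting off the tails: proofs of Theorems~\ref{t:main}
  and~\ref{t:frames}}\label{s:proof}

We prove Theorem~\ref{t:frames} by induction on $r$; the case $r=0$ is
Theorem~A. By Lemmas~\ref{l:small} and~\ref{l:plane} we may assume that $n\ge3$
and $N>(\alp m/2)^n$. The frames obtained from $Q$ by deleting or opening
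closed directions are admissible, so they satisfy $f\ge\Phi$ by the induction
hypothesis. Thus Section~\ref{s:near} applies.

Let $A$ be an optimal downset of size $N$, let $\cS$ be the set of its short
directions, and put $s:=|\cS|$. We identify $Q_s$ with the frame obtained by
opening the directions in $\cS$, and show that $\prt A\ge f_{Q,s}(N)$. Below,
$g$, $\hat g$, and $\tau$ refer to $P_s$. The constant $\kappa$ of
Lemma~\ref{l:dich} may be decreased, and we take it to be sufficiently small.

\subsection*{Step 1: truncation}
For an integer $q$ with $(1-\kappa)m\le q\le(1-\kappa/2)m$, let
  $$ A':=\{x\in A\colon x_j\le q\ \text{for all}\ j\in\cS\},\qquad
     N':=|A'|,\qquad Y=Y(q):=N-N'. $$
Let $\zeta=\zeta(q)$ be the largest size of a slice $A\cap\{x_j=q\}$ with
$j\in\cS$, or $0$ if $s=0$. We have $\zeta=o(N/m)$.

We pass from $A$ to $A'$ one direction at a time, deleting the slices beyond
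$q$ and opening the direction. By \eqref{e:slices}, the boundary drops by the
sum of the boundaries of the deleted slices, minus the size of the last one.
This last slice makes up at most a fraction $2/(\kappa m)$ of the points
deleted at that step. Every deleted slice has size at most $\min\{Y,\zeta\}$.
Hence, by \eqref{e:lower},
\begin{equation}\label{e:trunc}
  \prt_QA\ge\prt_{Q_s}A'
       +Y\Big(\psi_{Q^\circ}(\min\{Y,\zeta\})-\frac2{\kappa m}\Big),
\end{equation}
the last term being omitted if $Y=0$.

We have $\psi_{Q^\circ}(\zeta)\ge\psi_Q(m\zeta)$ and
$f_Q(N)/N\le\psi_Q(N/55)$. So, by \eqref{e:psi},
\begin{equation}\label{e:better}
  \prt_{Q_s}A'\le N'f_Q(N)/N-KY/m,
\end{equation}
where $K\to\infty$. On the other hand, if $s\ge1$, then the induction
hypothesis, concavity, and Lemma~\ref{l:Phi}(ii) give
\begin{equation}\label{e:chain}
  \prt_{Q_s}A'\ge f_{Q_s}(N')\ge\Phi_Q(N')\ge N'f_Q(N)/N-CN/m^2.
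\end{equation}
It follows that $Y=o(N/m)$, and that $A'$ is nearly optimal in $Q_s$. For $s=0$
both statements are trivial.

\subsection*{Step 2: the fibres}
Let $u(z):=|A'_z|$ for $z\in Z_s$, and let $\bar u:=N'/|Z_s|$. The closed
directions of $Q_s$ are long for $A'$, since the deleted region is a cylinder
in each of them. Thus $\sum_z|u-\bar u|=o(N')$, by Lemma~\ref{l:const}. This
excludes the case $p+s=0$, in which $u$ takes the values $0$ and $1$ and
$\bar u\le1/2$.

Let $\lam\le C/m$ be given by Lemma~\ref{l:order} for $Q$ and $y=N$. By
\eqref{e:better},
  $$ \prt_{Q_s}A'/N'+\lam\ln N'\le\Lam_Q(\lam)+C/m. $$
Apply \eqref{e:han} to $A'\seq P_s\times Z_s$. The expression under the first
expectation is always at least $\Lam_{P_s}\ge\Lam_Q-\Lam_{Z_s}$, and the other
expressions are at least $\Lam_i$. So the mean excesses over these lower bounds
add up to at most $C/m$. In each closed direction, at least half of the points
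of $A'$ lie on lines contained in $A'$. Therefore
\begin{equation}\label{e:G2}
  \lam\ln|Z_s|\le\Lam_{Z_s}(\lam)+C/m.
\end{equation}
Also, at least half of the points of $A'$ lie in fibres with
$\bar u/2\le u\le2\bar u$. One of these fibres satisfies
$\hat g(u)/u+\lam\ln u\le\Lam_Q(\lam)-\Lam_{Z_s}(\lam)+C/m$. By \eqref{e:large}
and \eqref{e:tau}, it follows that $\tau(\bar u)\ge cm$ and
\begin{equation}\label{e:G1}
  \hat g(\bar u)/\bar u+\lam\ln\bar u
                             \le\Lam_Q(\lam)-\Lam_{Z_s}(\lam)+C/m.
\end{equation}
The constants in \eqref{e:G2} and \eqref{e:G1} do not depend on $\kappa$. We
can now apply Proposition~\ref{p:level} to the frame $Q_s$, and we adopt the
notation $L_k$, $\sigma$, $\rho$, $\cB$ of Section~\ref{s:level}. Together with
\eqref{e:fibres} it gives
\begin{equation}\label{e:slack}
  \prt_{Q_s}A'\ge f_{Q,s}(N')+\sum_z\big(\prt A'_z-g(u(z))\big)
                            +\frac1{16m}\sum_{z\in\cB}|u(z)-\bar u|.
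\end{equation}
If $s=0$, this completes the proof. From now on $s\ge1$, and the first
direction of $P_s$ is taken to be in $\cS$.

\subsection*{Step 3: a long tail is costly}
We first show that $\tau(\bar u)\le(1-4\kappa)m$. If $p+s=1$, then
$\tau(\bar u)=\bar u\le m/2$. Otherwise $P_s^\flat=P_{s-1}$, and if the claim
were false, we would have $(1-4\kappa)\sigma\le\bar u/m\le\sigma$. The free
side of $P_{s-1}$ is at least $cm$ in this range, so \eqref{e:tau} would give
  $$ \Phi_{Q,s-1}(N')/N'\le\rho+C\kappa/m\le\Phi_{Q,s}(N')/N'-1/(2m). $$
This is impossible, because $\Phi_{Q,s}(N')\le\Phi_Q(N')+o(N/m)$ by
\eqref{e:slack}, \eqref{e:better}, and \eqref{e:chain}.

We take the constant $\eps$ of Section~\ref{s:level} to be much smaller than
$\kappa$, and prove that for $j\in\cS$ and $l\ge(1-\kappa)m$,
\begin{equation}\label{e:tail}
  \prt_{Q_s}A'\ge f_{Q,s}(N')+\frac cm\,|A'\cap\{x_j=l\}|.
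\end{equation}
Let $B=A'_z$ be a fibre, with slices $B_1\supseteq B_2\supseteq\dotsb$ in
direction $j$. If $z\in\cB$, then $|B_l|\le u(z)/l\le C|u(z)-\bar u|/m$. So, by
\eqref{e:slack}, it suffices to show that $\prt B\ge g(|B|)+c|B_l|/m$ whenever
$z\notin\cB$ and $B_l\ne\varnothing$.

Suppose first that $2|B_{l-1}|\le|B_1|$. Replace the sizes $|B_{l-1}|$ and
$|B_l|$ by their sum and zero, and realize the resulting list of sizes by
nested optimal subsets of $P_s^\flat$. The largest size is still $|B_1|$. By
\eqref{e:slices} and Lemma~\ref{l:incr}(ii), the boundary drops by at least
$|B_l|/m$.

Suppose now that $2|B_{l-1}|>|B_1|$. Delete from $B$ the
$\lfloor\sqrt m\rfloor$ slices preceding $B_l$. Each of them has size at least
$|B|/(2m)\ge c\sigma$, and at most
  $$ \frac{(1+2\eps)\bar u}{(1-2\kappa)m}\le(1-\kappa)\sigma. $$
In particular, $p+s\ge2$. By \eqref{e:tau} for $P_s^\flat$, the boundary of
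such a slice is at least $\rho+\kappa/m$ times its size. Let $y$ be the total
size of the deleted slices; thus $y\ge|B_l|$ and
$c\sigma\sqrt m\le y=o(\bar u)$. The slopes of $\hat g$ on $[|B|-y,|B|]$ are at
most $\rho+C\eps/m$, and so
  $$ \prt B\ge\hat g(|B|-y)+y\Big(\rho+\frac\kappa m\Big)
       \ge g(|B|)-\frac{C\sigma}m+\frac{(\kappa-C\eps)y}m
       \ge g(|B|)+\frac{c|B_l|}m. $$
This proves \eqref{e:tail}.

\subsection*{Step 4: restoring the deleted points}
Let $\cL:=L_k\times Z_s$. Its directions are those of $Q^\circ$; denote its
sides by $\ell_i$, and its functions $\gamma_i$ by $\gamma_i'$. We claim that
\begin{equation}\label{e:mismatch}
  \psi_\cL(y)\le\psi_{Q^\circ}(y)+C/m,\quad 0<y\le|\cL|.
\end{equation}
The numbers $\delta_i:=\gamma_i'(\ell_i)+\lam\ln\ell_i-\Lam_i(\lam)$ are
non-negative. Adding \eqref{e:G2} and \eqref{e:G1} and dropping the term of the
free side, we get $\sum_i\delta_i\le C/m$.

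Let $\lam'\ge\lam$, and let $t$ attain the minimum $\Lam_i(\lam')$ in
$Q^\circ$. If $t<\ell_i$, then $t$ is available in $\cL$ at the same price. If
$t\ge\ell_i$, then
  $$ \gamma_i'(\ell_i)+\lam'\ln\ell_i
       \le\delta_i+\Lam_i(\lam)+(\lam'-\lam)\ln t\le\delta_i+\Lam_i(\lam'). $$
Thus $\Lam_\cL(\lam')\le\Lam_{Q^\circ}(\lam')+C/m$. For $\lam'<\lam$ we have
instead
  $$ \Lam_\cL(\lam')-\lam'\ln y\le\rho_\cL+\lam\ln(|\cL|/y)
                          \le\Lam_{Q^\circ}(\lam)-\lam\ln y+C/m. $$
This proves \eqref{e:mismatch}.

Since $Y=o(N/m)$, we have $Y\le|\cL|$. By Lemmas~\ref{l:incr}(i)
and~\ref{l:order} and by \eqref{e:mismatch},
  $$ f_{Q,s}(N)-f_{Q,s}(N')\le f_\cL(Y)
                           \le Y\big(\psi_{Q^\circ}(Y/55)+C/m\big). $$
Combining this with \eqref{e:trunc}, we obtain
\begin{multline}\label{e:final}
  \prt_QA-f_{Q,s}(N)\ge\prt_{Q_s}A'-f_{Q,s}(N')\\
   +Y\big(\psi_{Q^\circ}(\min\{Y,\zeta\})-\psi_{Q^\circ}(Y/55)-C/m\big).
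\end{multline}

It remains to choose $q$. If $Y(q)\ge\sqrt m\,\zeta(q)$ for some $q$ in our
range, then the last term of \eqref{e:final} is non-negative by \eqref{e:psi},
and we are done by \eqref{e:slack}.

Otherwise $Y(q)<\sqrt m\,\zeta(q)$ throughout the range. Let $q_1$ and $q_2$ be
its ends, and put $i:=\lceil2\sqrt m\rceil$. Since $Y(q)\ge i\zeta(q+i)$, we
have $Y(q+i)\le Y(q)/2$ whenever $q_1\le q\le q_2-i$. Consequently,
  $$ Y(q_2)\le2^{-c\sqrt m}\,Y(q_1)\le m^{-2}\zeta(q_1). $$
Take $q=q_2$. For some $j\in\cS$ the slice $A'\cap\{x_j=q_1\}$ has at least
$\zeta(q_1)-Y\ge m^2Y/2$ points. By \eqref{e:tail}, the first difference on the
right-hand side of \eqref{e:final} is at least $cmY$. By \eqref{e:psi}, the
last term is at least $-5Y$. So $\prt_QA\ge f_{Q,s}(N)$ in this case too, and
Theorem~\ref{t:frames} is proved. Theorem~\ref{t:main} follows on taking $p=0$
and $\alp=1/6$. \qed

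\section{The recursion: proofs of Theorem~\ref{t:exact} and
  Corollary~\ref{c:Fm}}\label{s:recursion}

We need the following bound. Let $x=N/|Q|$ and $s\ge1$, and suppose that either
$p=0$ or $xm>a_1+1$. Then the real box which realizes $\Phi_{Q,s}(N)$ fills all
directions of $P$. By the inequality of the arithmetic and geometric means,
\begin{equation}\label{e:amgm}
  m\,\Phi_{Q,s}(N)/N\ge m\rho_Q+sx^{-1/s}.
\end{equation}
The function $sx^{-1/s}$ is convex in $s$, with its minimum at $s=\ln(1/x)$.

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Clearly $W_Q\ge f_Q$. Equality holds for open frames, by Theorem~A, and in
dimensions at most $2$, by Lemma~\ref{l:plane}.

Let $Q$ be an admissible frame of dimension at most $5$, and let $N$ be as in
Theorem~\ref{t:frames}. Choose $s$ with $f_Q(N)=f_{Q,s}(N)$, taking $s=r$ if
possible. To prove that $W_Q(N)=f_Q(N)$, it suffices to show that $W=f$ for the
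layer $L_k\times Z_s$. We may therefore assume that $s<r$. By
Lemmas~\ref{l:small} and~\ref{l:Phi}, we then have
$\Phi_{Q,s}(N)\le\Phi_Q(N)+o(N/m)$, and the free side $\tau$ and all sides of
the layer are at least $cm$. Hence the layer is admissible for some smaller
$\alp$, except possibly when $p+s\ge2$ and $r-s\ge2$. In this last case we need
a lower bound for $\tau$.

Suppose that $\tau$ is smaller than all sides of $P_s$. Then all sides of the
real box are $\tau+O(1)$. Divide them by fixed numbers $y_i\in(0,1)$ for which
the result still fits into $P_s$, and restore the volume by opening one more
direction, with the side $m\prod_iy_i$. Rounding the sides down, we get
  $$ \frac{p+s}\tau\le\sum_i\frac{y_i}\tau+\frac1{m\prod_iy_i}+o(1/m); $$
that is,
\begin{equation}\label{e:stretch}
  \frac\tau m\ge\Big(\prod_iy_i\Big)\sum_i(1-y_i)-o(1).
\end{equation}

If $p=0$, only $s=2$ and $s=3$ need to be considered. The choice
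$y_i=s/(s+1)$ shows that $\tau>0.296m$ and $\tau>0.316m$, respectively. So all
layers arising from a frame with $p=0$ are admissible.

It is left to examine the three-dimensional layers with one open side which
arise from these layers. They come from $(p,s)=(1,1)$ with $a_1\ge0.296m-1$,
and from $(p,s)=(2,0)$ with $a_1,a_2\ge0.316m-1$. Suppose that $\tau\le0.251m$.
In the first case take $y_i=0.85$ for the direction of $P$ and $y_i=0.6$ for
the other one. In the second case take $y_1=y_2=0.8$. The stretched boxes fit,
and \eqref{e:stretch} gives $\tau/m\ge0.28-o(1)$ and $\tau/m\ge0.256-o(1)$,
respectively, which is a contradiction. So these layers are admissible as well.
All further layers have dimension at most $2$, and the first assertion is
proved.

Now let $n\ge6$, and let $b_1,b_2,b_3,b_4$ be the integer parts of $0.33m$,
$0.284m$, $0.24m$, and $0.49m$. Put $Z:=[m]^{n-4}$, and consider the frames
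  $$ Q^1=[m]^n,\quad Q^2=[b_1]^3\times Z,\quad Q^3=[b_2]^2\times Z,\quad
     Q^4=[b_3]\times Z, $$
in which the sides of length $m$ are closed. Let $A^4\seq Q^4$ be the product
of $[b_3]$, of the square $[m]^2$ with a corner square of side $b_4$ removed,
and of $[m]^{n-6}$. For $i=3,2,1$, let $A^i\seq Q^i$ consist of the box
$[b_i]^{5-i}\times Z$ and of a copy of $A^{i+1}$ in the next layer, which is
$Q^{i+1}$. Write $N_i:=|A^i|$.

The table below gives, for large $m$, an upper bound for $m\,\prt A^i/N_i$. It
also gives a lower bound for $m\,\Phi_{Q^i,s}(N_i)/N_i$, valid for all $s$
except the value used in the construction. The lower bounds come from
\eqref{e:amgm} and from the equality $\Phi_{Q^4,0}(N_4)=|Z|$.
  $$ \begin{array}{c|cccc}
       i & 1 & 2 & 3 & 4\\ \hline
       \text{value of $s$ used} & 4 & 0 & 0 & \text{none}\\
       \text{upper bound} & 12.125 & 10.57 & 8.34 & 5.46\\
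       \text{lower bound} & 12.135 & 10.65 & 8.44 & 5.48
     \end{array} $$
The term with index $s$ in the definition of $W_Q(N)$ is at least
$\Phi_{Q,s}(N)$. So the last column shows that $\prt A^4<W_{Q^4}(N_4)$. For
$i=3,2,1$ in turn, $\prt A^i$ is smaller than the term for the value of $s$
used, by the previous step, and is smaller than all other terms, by the table.
Thus $f(m,n,N_1)\le\prt A^1<W(m,n,N_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Fm}]
Let $Q=[m]^n$ and $N=xm^n$, where $0.26\le x\le1/2$. We have
$f_{Q,1}(N)\le m^{n-1}+2m^{n-2}$, while \eqref{e:amgm} gives
$f_{Q,s}(N)\ge2\sqrt x\,m^{n-1}>1.01\,m^{n-1}$ for $s\ge2$. By
Theorem~\ref{t:frames},
  $$ f(m,n,N)=m^{n-1}+f(m,n-1,N\bmod m^{n-1}). $$
Letting $n\to\infty$ and using the symmetry $\Omega_m(x)=\Omega_m(1-x)$, we
obtain the functional equation.

For the second assertion, let $a:=\lfloor m/3\rfloor$,
$y:=\lfloor am/2\rfloor$, and $x:=(a^2m+y)/m^3=1/9+o(1)$. For $s\ne2$ we have
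$s\,9^{1/s}>6.2$, whereas $2\cdot9^{1/2}=6$. So, for every $n\ge3$,
Theorem~\ref{t:frames} and \eqref{e:amgm} give
  $$ f(m,n,xm^n)=2am^{n-2}+f_\cL(ym^{n-3}),\qquad
                                         \cL:=[a]\times[m]^{n-2}. $$
The frame $\cL$ is admissible, and the density in question is $1/2+o(1)$. At
this density $\Phi_{\cL,0}=m^{n-2}$, and
$\Phi_{\cL,s}\ge(5/6-o(1))m^{n-2}$ for $s\ge1$, by \eqref{e:amgm}. Hence
  $$ m\,\Omega_m(x)\ge\frac{2a}m+\frac{5/6-o(1)}m. $$
On the other hand, apply \eqref{e:Fm} to the numbers $a/m$ (taken $a$ times),
$y/m^2$, and zeros. From $F_m\le m\Omega_m$ we have $F_m(a/m)\le1$ and
$F_m(y/m^2)\le\lceil2\sqrt y\,\rceil/m$. Therefore
  $$ F_m(x)\le\frac{2a}m+\frac{2/\sqrt6+o(1)}m, $$
and $2/\sqrt6<5/6$.
\end{proof}

\begin{thebibliography}{BKL}

\bibitem[AB]{AB} R.~Ahlswede and S.~L.~Bezrukov,
\emph{Edge isoperimetric theorems for integer point arrays},
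Appl. Math. Lett. \textbf{8} (1995), no.~2, 75--80.

\bibitem[Be]{Be} S.~L.~Bezrukov,
\emph{Edge isoperimetric problems on graphs},
in: Graph Theory and Combinatorial Biology (Balatonlelle, 1996),
Bolyai Soc. Math. Stud. \textbf{7} (1999), 157--197.

\bibitem[BKL]{BKL} S.~L.~Bezrukov, N.~Kuzmanovski, and J.~Lim,
\emph{Pull-push method: a new approach to edge-isoperimetric problems},
arXiv:2307.05289.

\bibitem[BL]{BL} B.~Bollob\'as and I.~Leader,
\emph{Edge-isoperimetric inequalities in the grid},
Combinatorica \textbf{11} (1991), no.~4, 299--314.

\bibitem[Ca]{Ca} T.~A.~Carlson,
\emph{The edge-isoperimetric problem for discrete tori},
Discrete Math. \textbf{254} (2002), 33--49.

\bibitem[CM]{CM} G.~R.~Chambers and L.~Mouill\'e,
\emph{On the relative isoperimetric problem for the cube},
arXiv:2302.04382.

\bibitem[CT]{CT} M.~G.~Crandall and L.~Tartar,
\emph{Some relations between nonexpansive and order preserving mappings},
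Proc. Amer. Math. Soc. \textbf{78} (1980), 385--390.

\bibitem[DS]{DS} S.~Diskin and W.~Samotij,
\emph{Isoperimetry in product graphs},
Electron. J. Combin. \textbf{32} (2025), no.~3, Paper 3.12.

\bibitem[H1]{H1} L.~H.~Harper,
\emph{Optimal assignments of numbers to vertices},
J. Soc. Indust. Appl. Math. \textbf{12} (1964), 131--135.

\bibitem[H2]{H} L.~H.~Harper,
\emph{Global Methods for Combinatorial Isoperimetric Problems},
Cambridge University Press, 2004.

\bibitem[L1]{L1} V.~F.~Lev,
\emph{Edge-isoperimetric problem for Cayley graphs and generalized Takagi
function}, arXiv:1202.2566.

\bibitem[L2]{L2} V.~F.~Lev,
\emph{Approximate convexity and an edge-isoperimetric estimate},
arXiv:1311.5986.

\bibitem[Li]{Li} J.~H.~Lindsey,
\emph{Assignment of numbers to vertices},
Amer. Math. Monthly \textbf{71} (1964), 508--516.

\end{thebibliography}

\end{document}
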